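\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bK}{\mathbf K}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Functoriality without gluing]{Functoriality in Morse-Conley-Floer homology without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rot and Vandervorst showed that counting intersections of stable and unstable manifolds makes local Morse homology and Morse-Conley-Floer homology into homotopy invariant functors. We give a short proof. It rests on the observation that an isolated map is the same thing as a map from a certain compact pair to a certain open pair, and that both pairs carry the homology in question. The argument needs no gluing, no compactified moduli spaces and no results from Conley index theory. Poincar\'e duality becomes Alexander duality for these pairs.

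\medskip
\noindent\emph{AMS Subject Class:} 37B30, 37C10, 58E05
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the functoriality theorems of Rot and Vandervorst~\cite{RV2}. In Section~\ref{sec:isolation} we study two pairs of spaces attached to an isolating neighborhood. In Section~\ref{sec:induced} they are used to define induced maps for arbitrary flows. Section~\ref{sec:morse} shows that these are the maps obtained by counting in local Morse homology, and Section~\ref{sec:mcf} passes to Morse-Conley-Floer homology. Duality is treated in Section~\ref{sec:duality}, and transversality in Appendix~\ref{sec:dense}. We begin with the definitions, which are those of~\cite{RV1,RV2}, and the statements.

\subsection{Local Morse homology}\label{sec:introlocal}

Manifolds have no boundary and need not be compact. Maps and flows are smooth, and we identify a flow $\phi$ with its vector field $X$. A compact set $N\subset M$ is an \emph{isolating neighborhood} if the union $S=\Inv N$ of all full orbits in $N$ lies in $\Int N$. Then $S$ is an \emph{isolated invariant set}, and we call $(M,X,N)$, or $(X,N)$, a \emph{system}. A homotopy $X_\lambda$ is \emph{isolated} if $N$ is isolating for every $\lambda$.

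A \emph{local Morse datum} is a system with $X=-\nabla_gf$ such that the critical points in $N$ are non-degenerate and the stable and unstable manifolds are transverse along the orbits in $N$, together with orientations of the unstable manifolds. These coorient the stable manifolds. The Morse complex $C_*$ is generated by the critical points $x\in N$, graded by the index $|x|$. Its boundary operator counts the orbits in $N$ from $x$ to $y$ with $|y|=|x|-1$. An orbit is positive if $X$, followed by the coorientation of $W^s(y)$, gives the orientation of $W^u(x)$.

An isolated homotopy of gradient flows between two local Morse data gives a continuation isomorphism $\Phi$, whose definition is recalled in Section~\ref{sec:continuation}. The \emph{local Morse homology} $HM_*(f,g,N)$ of an arbitrary gradient system is the inverse limit, under these isomorphisms, over the local Morse data joined to $(f,g)$ by such a homotopy.\footnote{The homotopy is part of the datum: rotating a planar saddle through the angle $\pi$ is a loop with $\Phi=-1$.} There are such data arbitrarily close to $(f,g)$, cf.~\cite[Section 3]{RV1}.

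\subsection{Morse-Conley-Floer homology}\label{sec:intromcf}

A \emph{Lyapunov function} for a system $(X,N)$ is a smooth function $f$ that is constant on $S$ and satisfies $df(X)<0$ on $N\setminus S$. Every isolated invariant set has one on some isolating neighborhood~\cite[Proposition 2.6]{RV1}. The \emph{Morse-Conley-Floer homology} is
\[
HI_*(S,\phi)=\varprojlim HM_*(f,g,N),
\]
where $N$ isolates $S$, $f$ is a Lyapunov function on $N$, and $g$ is a metric. The bonding isomorphisms are composed of two kinds. The first is continuation along the linear interpolation of two pairs $(f,g)$ on the same $N$. The second shrinks $N$, which does not change the complex of a small Morse-Smale perturbation of $(f,g)$.

\subsection{Isolated maps and flow maps}

Let $\cO_+(p)$ and $\cO_-(p)$ denote the forward and backward orbit of $p$. Both contain $p$.

\begin{definition}\label{def:isolated}
A map $h:M^\alpha\to M^\beta$ between two systems is \emph{isolated} if the inclusions $\cO_-(p)\subset N^\alpha$ and $\cO_+(h(p))\subset N^\beta$ together imply $\cO_-(p)\subset\Int N^\alpha$ and $\cO_+(h(p))\subset\Int N^\beta$. An \emph{isolated homotopy of maps} is a homotopy $h_\lambda$ of isolated maps over isolated homotopies $X^\alpha_\lambda$ and $X^\beta_\lambda$. A \emph{flow map} is a proper map with $h\circ\phi^\alpha_t=\phi^\beta_t\circ h$ for all $t$.
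\end{definition}

For a local Morse datum, $W^u(x)$ and $W^s(x)$ will denote the sets of points whose backward, respectively forward, orbit stays in $\Int N$ and converges to $x$. They are open in the usual unstable and stable manifolds, and hence are embedded submanifolds. An isolated map between local Morse data is \emph{transverse} if $h|_{W^u(x)}\pitchfork W^s(y)$ for all $x$ and $y$. In that case put
\[
h_\#(x)=\sum_{|y|=|x|}n_h(x,y)\,y,
\]
where $n_h(x,y)$ is the signed number of points in $W^u(x)\cap h^{-1}(W^s(y))$. By isolation, allowing orbits in $N$ rather than in $\Int N$ would give the same intersections.

\subsection{Functoriality}

The next two theorems spell out the functoriality theorems of~\cite{RV2}.

\begin{theorem}[Local Morse homology]\label{thm:local}\leavevmode
\begin{enumerate}
\item[(i)] For an isolated transverse map the counts $n_h(x,y)$ are finite, and $h_\#$ is a chain map.
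\item[(ii)] An isolated map between gradient systems can be joined to a map as in \textup{(i)} by an isolated homotopy over gradient flows. The resulting homomorphism
\[
h_*:HM_*(f^\alpha,g^\alpha,N^\alpha)\to HM_*(f^\beta,g^\beta,N^\beta)
\]
is independent of this choice. Every isolated homotopy $h_\lambda$ over gradient flows satisfies $\Phi^\beta h_{0*}=h_{1*}\Phi^\alpha$.
\item[(iii)] Flow maps with $N^\alpha=h^{-1}(N^\beta)$ are isolated. For such maps $\id_*=\id$ and $(\ell\circ h)_*=\ell_*h_*$.
\end{enumerate}
\end{theorem}

On closed manifolds take $N=M$. Then all homotopies are isolated, and every map is a flow map for $f=0$. Thus Theorem~\ref{thm:local} contains the functoriality and homotopy invariance of ordinary Morse homology. The main theorem is the following.

\begin{theorem}[Morse-Conley-Floer homology]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] Let $h$ be a flow map and $S^\beta$ an isolated invariant set. Then $S^\alpha=h^{-1}(S^\beta)$ is an isolated invariant set. If $f$ is a Lyapunov function on $N^\beta$, then $f\circ h$ is one on $h^{-1}(N^\beta)$, and $h$ is isolated for their gradient flows in any metrics. The maps of Theorem~\ref{thm:local}\textup{(ii)} define a single homomorphism
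\[
h_*:HI_*(S^\alpha,\phi^\alpha)\to HI_*(S^\beta,\phi^\beta).
\]
\item[(ii)] For flow maps $\id_*=\id$ and $(\ell\circ h)_*=\ell_*h_*$.
\item[(iii)] The assignment $h\mapsto h_*$ extends to all isolated maps between systems. Isolated homotopies of flows induce isomorphisms $\Phi$ of $HI_*$, and $\Phi^\beta h_{0*}=h_{1*}\Phi^\alpha$ for every isolated homotopy of maps.
\end{enumerate}
\end{theorem}

\begin{remark}
The morphisms in~\cite{RV2} are the maps that are isolated homotopic to flow maps with $N^\alpha=h^{-1}(N^\beta)$. By (iii), such a morphism induces the homomorphism of its flow map, up to continuation. By (ii) and (iii), the law $(\ell\circ h)_*=\ell_*h_*$ holds for two such morphisms whenever their homotopies compose to an isolated homotopy.

Composition has to be understood in this way, or be performed on the flow maps themselves. Indeed, let $X=x\,\partial_x$ and $N=[-1,1]\subset\R$. A map is isolated if it does not vanish at $\pm1$, and it induces multiplication by its degree on $N$ over $0$. Both $h(x)=2x$ and $\ell(x)=x(2-x^2)$ are isolated homotopic to $\id$, whereas $\ell\circ h$ is isolated homotopic to $-\id$. Since $\ell$ has degree $-1$ on $[-2,2]$, the isolating neighborhoods are also part of the data of a morphism that is not a flow map.
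\end{remark}

\subsection{Duality}

Let $HI^*$ be the theory defined by the dual complexes, and let $\phi^{-1}$ be the reverse flow. An orientation of $S$ is a section over $S$ of the orientation cover of $M$. The duality theorem of~\cite{RV2}, an analogue of McCord's theorem~\cite{McC92}, is a by-product of our proof.

\begin{theorem}\label{thm:duality}
For an oriented isolated invariant set $S$ in an $m$-dimensional manifold, $HI_k(S,\phi)\cong HI^{m-k}(S,\phi^{-1})$.
\end{theorem}

\subsection{The method and earlier work}

For a flow and a compact set $N$ put
\begin{align*}
A&=\{p\mid\cO_-(p)\subset N\},&A_\partial&=\{p\in A\mid\cO_-(p)\cap\partial N\neq\emptyset\},\\
B&=\{p\mid\cO_+(p)\subset N\},&B_\partial&=\{p\in B\mid\cO_+(p)\cap\partial N\neq\emptyset\},
\end{align*}
and form the pairs
\[
\bK=(A,A_\partial),\qquad \bU=(M\setminus B_\partial,\;M\setminus B).
\]
Definition~\ref{def:isolated} says that $h(A^\alpha)$ misses $B^\beta_\partial$ and that $h(A^\alpha_\partial)$ misses $B^\beta$. In other words,
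\begin{equation}\label{eq:key}
h\text{ is isolated}\iff h(\bK^\alpha)\subset\bU^\beta.
\end{equation}
Likewise, $N$ is isolating if and only if $\bK\subset\bU$. We show that $\bK$ then has arbitrarily small neighborhoods with the homology of $\bU$. So an isolated map acts on $H_*(\bU)$ simply by being applied to cycles. This replaces the three gluing maps of~\cite{RV2}, the comparison of their orientations, and the case analysis by which isolation is shown there to be an open condition. We use singular homology, the stable manifold theorem and parametric transversality, and none of the results of~\cite{RV2}. The price is that the proof is finite-dimensional, while moduli space arguments are meant to carry over to Floer theory.

Flow maps and their action on the Conley index are due to McCord~\cite{McC88}. Combining his work with the isomorphism between $HI_*$ and the Conley index~\cite{RV1} also gives a functor. That route does not by itself identify the induced maps with the counts, nor does it treat isolated maps. For globally defined Morse complexes the counts are identified with singular homology maps in~\cite[Appendix A.2]{AS} and~\cite{AZ}. From Abbondandolo and Schwarz~\cite{AS} we take the idea of using the flow to make a transverse map respect filtrations.

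That the unstable set carries the Conley index, and that index pairs can be chosen stable under perturbation, goes back to Robbin and Salamon~\cite{RS}. Our neighborhoods of $\bK$ are open variants of Conley's index pairs, built from approximate orbits in the manner of his $\epsilon$-chains~\cite{Con}. A different way to avoid compact index pairs is developed in~\cite{Mor}. The deformation to a gradient flow in Section~\ref{sec:mcf} follows Reineck~\cite{Rei}, and the comparison of Lyapunov levels there is adapted from~\cite[Section 5]{RV2}.

\section{Isolation properties of maps}\label{sec:isolation}

We write $\bK(Y)$, $\bU(Y)$ and so on when the vector field varies and $N$ is fixed. Note that $\bK(-X)=(B,B_\partial)$. Each manifold is given a complete auxiliary metric. A vector field $Y$ is \emph{$\epsilon$-close} to $X$ if $|Y-X|<\epsilon$ on $N$.

\subsection{Neighborhoods of the unstable pair}

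Let $(X,N)$ be a system. An \emph{$\epsilon$-orbit} is a piecewise smooth curve $\gamma:(-\infty,0]\to M$ with $|\dot\gamma-X(\gamma)|<\epsilon$ and $d(\gamma,N)<\epsilon$ at all times. Let $V^\epsilon$ be the set of endpoints $\gamma(0)$ of $\epsilon$-orbits. Let $V^\epsilon_\partial$ be the set of endpoints of those $\epsilon$-orbits that satisfy $d(\gamma(t),M\setminus\Int N)<\epsilon$ for some $t$. Put $\bV^\epsilon=(V^\epsilon,V^\epsilon_\partial)$.

\begin{lemma}\label{lem:V}\leavevmode
\begin{enumerate}
\item[(a)] The sets $V^\epsilon$ and $V^\epsilon_\partial$ are open, and $V^\epsilon\setminus\Int N\subset V^\epsilon_\partial$.
\item[(b)] If $Y$ is $\epsilon$-close to $X$, then $\bK(Y)\subset\bV^\epsilon$, and a forward $Y$-orbit cannot leave $V^\epsilon$ or $V^\epsilon_\partial$ as long as it stays in $N$.
\item[(c)] The pair $\bK$ is compact, and every open pair containing $\bK$ contains $\bV^\epsilon$ for all small $\epsilon$.
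\end{enumerate}
\end{lemma}

\begin{proof}
The defining inequalities are strict, so a small change of $\gamma$ on $[-1,0]$ moves its endpoint to any nearby point. This gives openness. For the rest of (a) take $t=0$. Part (b) holds because pieces of $Y$-orbits in $N$ satisfy the inequalities for $\epsilon$-orbits and can be appended to $\epsilon$-orbits.

For (c), let $\gamma_n$ be $\epsilon_n$-orbits with $\epsilon_n\to0$. By the Arzel\`a-Ascoli theorem a subsequence converges locally uniformly to a backward orbit in $N$, so $\gamma_n(0)\to p\in A$. Suppose in addition that $d(\gamma_n(t_n),M\setminus\Int N)\to0$. If the $t_n$ were unbounded, a subsequence of the curves $\gamma_n(t_n+\cdot)$ would converge to a full orbit in $N$ through a point of $\partial N$, contrary to isolation. So they are bounded, and $p\in A_\partial$. Since $\bK\subset\bV^\epsilon$ for all $\epsilon$, both assertions follow.
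\end{proof}

Apply the lemma to $-X$. It shows that $\bU$ is an open pair, and that $B(Y)$ and $B_\partial(Y)$ lie in prescribed neighborhoods of $B$ and $B_\partial$ when $Y$ is close to $X$. We call the latter property \emph{semicontinuity}.

\begin{proposition}[Openness]\label{prop:open}
Let $h$ be an isolated map and let $\epsilon$ be small. Then $h'(\bV^\epsilon(X^\alpha))\subset\bU(Y^\beta)$ whenever $Y^\beta$ is $\epsilon$-close to $X^\beta$ and $d(h',h)<\epsilon$ on $V^\epsilon(X^\alpha)$. In particular, isolation of neighborhoods and of maps persists under small perturbations of the flows and the map.
\end{proposition}

\begin{proof}
The compact sets $h(A^\alpha)$ and $B^\beta_\partial$ are disjoint, and so are $h(A^\alpha_\partial)$ and $B^\beta$. For small $\epsilon$ the sets $h'(V^\epsilon)$, $B_\partial(Y^\beta)$, $h'(V^\epsilon_\partial)$ and $B(Y^\beta)$ lie in prescribed neighborhoods of these four sets. This proves the inclusion. The last assertion follows from Lemma~\ref{lem:V}(b) and~\eqref{eq:key}, with $h=\id$ in the case of neighborhoods.
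\end{proof}

\subsection{Carriers}

Put $E_*(X,N)=H_*(\bU)$, the singular homology with integer coefficients. A \emph{carrier} is an open pair $\bP$ with $\bK\subset\bP\subset\bU$ for which $H_*(\bP)\to H_*(\bU)$ is an isomorphism.

Choose a smooth function $\chi\geq0$ that is positive exactly on $\Int N$, and let $\sigma_t$ be the flow of $\chi X$. It fixes the points outside $\Int N$. Its other orbits are the maximal pieces of $X$-orbits in $\Int N$. Hence $B$ and $B_\partial$ are invariant under $\sigma$. We use the following principle.
\begin{itemize}
\item[$(*)$] If $P\subset Q$ are open and forward invariant under $\sigma$, and every forward $\sigma$-orbit in $Q$ enters $P$, then $H_*(Q,P)=0$.
\end{itemize}
Indeed, a relative cycle has compact support, so some $\sigma_T$ carries it into $P$.

\begin{lemma}\label{lem:excision}
Let $W\subset M\setminus B_\partial$ be an open neighborhood of $S$ such that $W\cap B$ is forward invariant. Then $H_*(W,W\setminus B)\to H_*(\bU)$ is an isomorphism.
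\end{lemma}

\begin{proof}
Put $P=W\cup(M\setminus B)$. Excision gives $H_*(W,W\setminus B)\cong H_*(P,M\setminus B)$. The forward orbit of a point of $B\setminus B_\partial$ stays in $\Int N$ and accumulates on $S$, so it enters $W$. Now $(*)$ gives $H_*(M\setminus B_\partial,P)=0$.
\end{proof}

\begin{proposition}\label{prop:carrier}
Let $\epsilon$ be small. For every $Y$ that is $\epsilon$-close to $X$, both $\bV^\epsilon$ and $(V^\epsilon,V^\epsilon\setminus B(Y))$ are carriers for $(Y,N)$.
\end{proposition}

\begin{proof}
We omit $\epsilon$, and let $B$, $\bK$, $\bU$ and $\sigma$ refer to $Y$. Lemma~\ref{lem:V}(b) and Proposition~\ref{prop:open} give
\[
\bK\subset(V,V_\partial)\subset(V,V\setminus B)\subset\bU.
\]
The last inclusion is a homology isomorphism by Lemmas~\ref{lem:V}(b) and~\ref{lem:excision}. By $(*)$ the middle one is too, once we know that
\begin{equation}\label{eq:absorb}
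\text{every forward $\sigma$-orbit in $V\setminus B$ enters $V_\partial$.}
\end{equation}
Let $p\in V\setminus B$, and let $q$ be the first point of its forward $Y$-orbit outside $\Int N$. Then $\sigma_t(p)\to q$ as $t\to\infty$. By Lemma~\ref{lem:V}(a) and (b), $q$ lies in the open set $V_\partial$.
\end{proof}

\section{Induced maps, homotopies and compositions}\label{sec:induced}

By Lemma~\ref{lem:V}(c) and Proposition~\ref{prop:carrier}, every open pair containing $\bK$ contains a carrier. For an isolated map $h$ we can therefore, by~\eqref{eq:key}, choose a carrier $\bP$ with $h(\bP)\subset\bU^\beta$. Define
\begin{equation}\label{eq:induced}
h_*:\ E_*(X^\alpha,N^\alpha)\xleftarrow{\ \cong\ }H_*(\bP)\xrightarrow{\ h\ }E_*(X^\beta,N^\beta).
\end{equation}
The intersection of two carriers contains a third, so $h_*$ does not depend on $\bP$.

\subsection{Homotopy invariance}

Let $X_\lambda$ be a continuous family of vector fields isolated by $N$, with $\lambda$ in an interval or a square. A family of classes $a_\lambda\in E_*(X_\lambda,N)$ is \emph{parallel} if, near each parameter value, one singular chain represents all the $a_\lambda$.

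\begin{lemma}\label{lem:parallel}
Every class at one parameter value extends to a unique parallel family.
\end{lemma}

\begin{proof}
On a small open set of parameters there is a common carrier $\bV$, by Proposition~\ref{prop:carrier}. It identifies all the groups with $H_*(\bV)$, and families that are locally constant in this identification are parallel.

Conversely, let a chain $w$ represent $a_\lambda$ near a point $\lambda_0$ of this open set. Write $w=z+\partial b+c$, where $z$ is a relative cycle of $\bV$, the chain $b$ misses $B_\partial(X_{\lambda_0})$, and $c$ misses $B(X_{\lambda_0})$. By semicontinuity, $b$ and $c$ have the same properties for nearby $\lambda$, and there $a_\lambda=[z]$. So the parallel families are the locally constant sections of a local system. The parameter space is simply connected, and the lemma follows.
\end{proof}

An isolated homotopy thus gives an isomorphism $\tau:E_*(X_0,N)\to E_*(X_1,N)$, which we call \emph{transport}. Transport around the boundary of a square of isolated flows is the identity.

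\begin{proposition}\label{prop:homotopy}
An isolated homotopy of maps satisfies $\tau^\beta h_{0*}=h_{1*}\tau^\alpha$.
\end{proposition}

\begin{proof}
Let $a_\lambda$ be parallel and fix $\lambda_0$. Take $\epsilon$ small and $\lambda$ near $\lambda_0$. Then $\bV=\bV^\epsilon(X^\alpha_{\lambda_0})$ is a carrier for $X^\alpha_\lambda$, and $a_\lambda=[z]$ for a fixed relative cycle $z$ of $\bV$. By Proposition~\ref{prop:open}, $h_s(\bV)\subset\bU(X^\beta_\lambda)$ for all $s$ between $\lambda_0$ and $\lambda$. Hence $h_{\lambda*}a_\lambda=[h_\lambda z]=[h_{\lambda_0}z]$, so the family $h_{\lambda*}a_\lambda$ is parallel.
\end{proof}

\subsection{Cycles near the invariant set}

\begin{lemma}\label{lem:shrink}
Let $N'\subset N$ isolate the same set $S$. Then the identity is an isolated map from $(X,N')$ to $(X,N)$, and it induces an isomorphism $\rho$. The sets $B'$ and $B$ agree near $S$, and $\rho[z]=[z]$ for all relative cycles $z$ supported near $S$. Every class in $E_*(X,N)$ has representatives supported arbitrarily near $S$.
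\end{lemma}

\begin{proof}
Primes refer to $N'$. The identity is isolated because $A'\cap B=S$. Choose $\bV'=\bV^\epsilon(X,N')\subset\bU$ as in Proposition~\ref{prop:carrier}. By~\eqref{eq:absorb}, the forward orbit of a point of $V'\setminus B'$ meets $V'_\partial$, which misses $B$. Hence $V'\cap B=V'\cap B'$, and this set is forward invariant.

Thus $(V',V'\setminus B)$ is a carrier for $N'$. Its inclusion into $\bU$ computes $\rho$, and is a homology isomorphism by Lemma~\ref{lem:excision}. For the last assertion take $N'$ and $\epsilon$ small.
\end{proof}

The formula $\rho[z]=[z]$ shows that the isomorphisms $\rho$ are transitive. They identify the groups $E_*(X,N)$, for all $N$ isolating $S$, with one group $E_*(S,\phi)$.

\begin{proposition}\label{prop:flowmaps}
Let $h$ be a flow map and let $N^\beta$ isolate $S^\beta$. Then $N^\alpha=h^{-1}(N^\beta)$ isolates $S^\alpha=h^{-1}(S^\beta)$, and $h$ is isolated. The maps $h_*$ commute with the isomorphisms $\rho$, and they satisfy $\id_*=\id$ and $(\ell\circ h)_*=\ell_*h_*$.
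\end{proposition}

\begin{proof}
The set $N^\alpha$ is compact because $h$ is proper. Equivariance gives $A^\alpha=h^{-1}(A^\beta)$ and $B^\alpha=h^{-1}(B^\beta)$. Hence
\[
A^\alpha\cap h^{-1}(B^\beta)=\Inv N^\alpha=h^{-1}(S^\beta)\subset h^{-1}(\Int N^\beta)\subset\Int N^\alpha,
\]
which proves both isolation statements. For small $\epsilon$, $h$ maps the carrier $(V^\epsilon,V^\epsilon\setminus B^\alpha)$ into $\bU^\beta$. Therefore $h_*[z]=[hz]$ for all relative cycles $z$ near $S^\alpha$. If $z$ is close to $S^\alpha$, then $hz$ is close to $S^\beta$. The remaining assertions follow from this formula and Lemma~\ref{lem:shrink}.
\end{proof}

\section{Functoriality in local Morse homology}\label{sec:morse}

We now show that for local Morse data $E_*$, $h_*$ and $\tau$ are the Morse homology, the counting map and the continuation isomorphism.

\subsection{The Morse complex}

Fix a local Morse datum. The forward orbit of $p\in B$ converges to a critical point $p_+$, and the backward orbit of $q\in A$ converges to a critical point $q_-$. All we need about broken orbits is the following standard fact.

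\begin{lemma}\label{lem:index}
Consider orbit segments in $N$ from $p_n$ to $q_n$ whose durations tend to infinity, with $p_n\to p$ and $q_n\to q$. Then $p\in B$ and $q\in A$, and either $q_-=p_+$ or $|q_-|<|p_+|$.
\end{lemma}

\begin{proof}
The first assertion holds because $N$ is closed. For the second we use induction on $|p_+|$, and suppose $q_-\neq p_+$. After removing pieces of slowly growing duration from both ends of the segments, we may assume $p=p_+$ and $q=q_-$.

Take a small closed ball around $p$ with no other critical point. Cut each segment where it first meets the boundary of the ball. Along a subsequence these points converge to some $u$. The durations of both parts tend to infinity, since $p$ and $q$ are rest points different from $u$. So $u$ lies on a non-constant orbit in $N$ with $u_-=p$, and transversality gives $|u_+|<|p|$. The induction hypothesis, applied to the second parts, gives $|q|\leq|u_+|$.
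\end{proof}

Suppose that $p_n\in B$, $(p_n)_+=y$ and $p_n\to p$. Choosing $q_n\to y$ on the orbit of $p_n$, we see that $p_+=y$ or $|p_+|>|y|$. Hence $B_{>k}=\{p\in B\mid|p_+|>k\}$ is closed, and the open sets
\[
F_k=M\setminus(B_\partial\cup B_{>k}),\qquad k\geq-1,
\]
filter $\bU=(F_\infty,F_{-1})$. Moreover, $F_k\setminus F_{k-1}$ is the disjoint union of the $W^s(y)$ with $|y|=k$, and each of these is closed in $F_k$.

Each such $W^s(y)$ is a cooriented submanifold of codimension $k$. It has the homology of a point, because the flow moves any compact subset into a small disc around $y$. The Thom isomorphism gives
\begin{equation}\label{eq:thom}
H_k(F_k,F_{k-1})\cong C_k,\qquad H_j(F_k,F_{k-1})=0\quad\text{for }j\neq k.
\end{equation}
Here the coefficient of $y$ in a class is its intersection number with $W^s(y)$.

By the usual argument for cellular homology~\cite[Section V.1]{Dold}, $H_*(\bU)$ is the homology of the complex formed by the groups $H_k(F_k,F_{k-1})$ and the connecting homomorphisms. The identification is made through the inclusions
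\begin{equation}\label{eq:cellular}
H_k(F_\infty,F_{-1})\longleftarrow H_k(F_k,F_{-1})\longrightarrow H_k(F_k,F_{k-1}).
\end{equation}

\begin{proposition}\label{prop:complex}
This complex is the Morse complex. Hence $E_*(X,N)$ is the homology of the local Morse datum.
\end{proposition}

\begin{proof}
Let $|x|=k$. Take a small disc $D_x\subset W^u(x)$ around $x$ whose boundary is crossed once, and transversely, by each non-constant orbit in $W^u(x)$. It lies in $A$, so it misses $B_\partial$. By the Morse-Smale condition it meets $B_{>k-1}$ only in $x$. Hence $D_x$ represents the generator $x$ in~\eqref{eq:thom}. For $|y|=k-1$, the intersection number of $\partial D_x$ with $W^s(y)$ counts the orbits from $x$ to $y$. The signs are those of Section~\ref{sec:introlocal}, because $X$ points out of $D_x$.
\end{proof}

\subsection{The induced map is given by counting}

\begin{proposition}\label{prop:count}
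Let $h$ be isolated and transverse. Then the counts $n_h(x,y)$ are finite, $h_\#$ is a chain map, and $h_\#$ induces the homomorphism~\eqref{eq:induced}.
\end{proposition}

\begin{proof}
Objects without a superscript belong to the domain. Choose a carrier $\bV=\bV^\epsilon$ with $h(\bV)\subset\bU^\beta$, and put $G_k=V\cap F_k$. The sets $V\cap W^s(x)$ are forward invariant neighborhoods of $x$ in $W^s(x)$, so they too have the homology of a point. Thus the filtration $G_k$ of the carrier $(V,V\setminus B)$ satisfies~\eqref{eq:thom} and gives the same complex as $F_k$, with the same generators $D_x$.

We claim that for every compact set $P\subset G_k$,
\begin{equation}\label{eq:claim}
h\sigma_T(P)\subset F^\beta_k\quad\text{for all large }T.
\end{equation}
The set $h\sigma_T(P)\subset h(V)$ misses $B^\beta_\partial$. So if the claim fails, there are $T_n\to\infty$ and $p_n\to p$ in $P$ such that the points $q_n=\sigma_{T_n}(p_n)$ converge to some $q$ and $h(q_n)\in B^\beta_{>k}$. In particular $q_n\notin V_\partial$. As $V_\partial$ is open and forward invariant, the $\sigma$-orbit of $p$ never enters it. By~\eqref{eq:absorb} we get $p\in B$. Since $p\in F_k$, this means $p\in W^s(p_+)$ with $|p_+|\leq k$.

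The $X$-orbit segment from $p_n$ to $q_n$ has duration $\int_0^{T_n}\chi(\sigma_tp_n)\,dt$. This tends to infinity by Fatou's lemma, because $\chi(\sigma_tp)\to\chi(p_+)>0$. Lemma~\ref{lem:index} gives $q\in A$ and $|q_-|\leq k$. On the other hand $h(q)\in B^\beta_{>k}$. By isolation, $q\in W^u(q_-)\cap h^{-1}(W^s(y))$ for some $y$ with $|y|>k\geq|q_-|$. This set is empty by transversality, which proves the claim.

By~\eqref{eq:claim}, the rule $[z]\mapsto[h\sigma_Tz]$ with $T$ large defines homomorphisms
\[
H_*(G_k,G_l)\to H_*(F^\beta_k,F^\beta_l),\qquad -1\leq l\leq k\leq\infty.
\]
They commute with inclusions and with connecting homomorphisms. Those with $l=k-1$ therefore form a chain map, and by~\eqref{eq:cellular} it induces the one with $(k,l)=(\infty,-1)$. The latter is $h_*$, since every class is represented in $\bV$, where $\sigma_T$ is homotopic to the identity.

It remains to compute the chain map. Let $|x|=|y|=k$. The discs $\sigma_T(D_x)$ exhaust $W^u(x)$. By~\eqref{eq:claim}, $h\sigma_T(\partial D_x)$ misses $W^s(y)$ for all large $T$. So $W^u(x)\cap h^{-1}(W^s(y))$ lies in the interior of $\sigma_T(D_x)$ for large $T$. It is discrete, and it is closed in this disc because $W^s(y)$ is closed in $F^\beta_k$. It is therefore finite, and the intersection number of $h\sigma_T(D_x)$ with $W^s(y)$ is $n_h(x,y)$.
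\end{proof}

\subsection{Continuation}\label{sec:continuation}

We recall the definition of $\Phi$ from~\cite[Section 4]{RV1}. Let $X_\mu=-\nabla_{g_\mu}f_\mu$ be an isolated homotopy between local Morse data, parametrized so that it is constant for $\mu\leq2\eta$ and for $\mu\geq1-2\eta$. On $M\times\R$ let $Z$ be the negative gradient of $f_\mu+r(1+\cos\pi\mu)$ in the metric $g_\mu\oplus\kappa^{-1}d\mu^2$. Here $r$ is so large that $\dot\mu>0$ on $N\times(0,1)$, and $\kappa>0$ is sufficiently small. The metric is perturbed slightly over $2\eta<\mu<1-2\eta$ to make $Z$ Morse-Smale. Thus $Z$ is as close as we like to $(X_\mu,0)$.

For $|x|=|y|$, the coefficient of $y$ in $\Phi(x)$ is the signed number of $Z$-orbits in $N\times[0,1]$ from $(x,0)$ to $(y,1)$. The unstable manifold of $(x,0)$ is oriented by $\partial_\mu$ followed by the orientation of $W^u(x)$.

\begin{proposition}\label{prop:continuation}
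On homology, $\Phi=\tau$.
\end{proposition}

\begin{proof}
The full $Z$-orbits in $\widehat N=N\times[\eta,1+\eta]$ lie in $N\times\{1\}$. So $(Z,\widehat N)$ is a local Morse datum with the same complex as $(X_1,N)$.

For $2\eta\leq\mu\leq1$ the map $\iota_\mu(p)=(p,\mu)$ is isolated from $(X_\mu,N)$ to $(Z,\widehat N)$. To see this, join a backward $X_\mu$-orbit in $N\times\{\mu\}$ to a forward $Z$-orbit in $\widehat N$. The resulting curve stays in $N\times[2\eta,1]$, so we need only show that it misses $\partial N\times\R$. Suppose this fails for a sequence of fields $Z$ converging to $(X_\mu,0)$. Centering the curves at a point of $\partial N\times\R$ and passing to a limit, we obtain a full orbit of some $X_\lambda$ in $N$ that meets $\partial N$. This contradicts isolation.

The maps $\iota_1$ and $\iota_{2\eta}$ are transverse, by the Morse-Smale conditions for $X_1$ and $Z$. The map $\iota_{1\#}$ is the identity, since no orbit joins distinct critical points of equal index. Each orbit from $(x,0)$ to $(y,1)$ crosses the level $\mu=2\eta$ once, in the positive direction, at a point of $W^u(x)\times\{2\eta\}$. Hence $\iota_{2\eta\#}=\Phi$, including signs. Propositions~\ref{prop:count} and~\ref{prop:homotopy} now give $\Phi=\iota_{2\eta*}=\iota_{1*}\tau=\tau$.
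\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Part (i) is contained in Proposition~\ref{prop:count}. By Propositions~\ref{prop:complex} and~\ref{prop:continuation}, transport identifies the inverse limit $HM_*(f,g,N)$ with $E_*(-\nabla_gf,N)$, and $\Phi$ with $\tau$.

To obtain a homotopy as in (ii), perturb the gradient flows to Morse-Smale flows, and then perturb $h$ by Lemma~\ref{lem:dense}. Isolation is preserved by Proposition~\ref{prop:open}. By Propositions~\ref{prop:count} and~\ref{prop:homotopy}, every such homotopy yields the homomorphism~\eqref{eq:induced}. The rest of (ii) is Proposition~\ref{prop:homotopy}, and (iii) is Proposition~\ref{prop:flowmaps}.
\end{proof}

\begin{remark}
The resulting identities between counting maps hold up to chain homotopy. Indeed, the proofs work equally with coefficients $\Z/n$. A finitely generated free complex is a sum of shifted complexes $\Z$ and $\Z\xrightarrow{n}\Z$. Homotopy classes of chain maps from these to a free complex $C$ are the elements of $H_*(C)$ and $H_*(C;\Z/n)$, respectively. So chain maps that agree on homology with all these coefficients are chain homotopic.
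\end{remark}

\section{Functoriality in Morse-Conley-Floer homology}\label{sec:mcf}

Let $f$ be a Lyapunov function for $(X,N)$, equal to $c$ on $S$, and let $g$ be a metric. Put
\[
Y_\lambda=\lambda X-(1-\lambda)\nabla_gf,\qquad 0\leq\lambda\leq1.
\]

\begin{lemma}\label{lem:lyapunov}
For every $\lambda$ we have $\bK(Y_\lambda)\subset(\{f\leq c\},\{f<c\})\subset\bU(Y_\lambda)$.
\end{lemma}

\begin{proof}
We have $df(Y_\lambda)\leq0$ on $N$, with strict inequality on $N\setminus S$. Let $p\in A(Y_\lambda)$. The function $f$ is monotone along $\cO_-(p)$, so it is constant on the limit set of this orbit. The limit set is invariant under $Y_\lambda$ and must therefore lie in $S$. Hence $f(p)\leq c$. If equality holds, then $f$ is constant on $\cO_-(p)$, so $\cO_-(p)\subset S\subset\Int N$. This is the first inclusion.

Reversing time gives $f\geq c$ on $B(Y_\lambda)$ and $f>c$ on $B_\partial(Y_\lambda)$, which is the second.
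\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lyapunov} the homotopy $Y_\lambda$ is isolated. Transport along it gives an isomorphism
\[
\theta:HM_*(f,g,N)=E_*(-\nabla_gf,N)\longrightarrow E_*(X,N).
\]
Consider two systems with Lyapunov functions at the same level $c$, and a map $h$ with $f^\beta\circ h=f^\alpha$. It preserves the middle pair of Lemma~\ref{lem:lyapunov}. By~\eqref{eq:key} it is isolated from $Y^\alpha_\lambda$ to $Y^\beta_\lambda$ for every $\lambda$. Proposition~\ref{prop:homotopy} gives
\begin{equation}\label{eq:square}
\theta^\beta\,h_*^{\mathrm{grad}}=h_*\,\theta^\alpha,
\end{equation}
where $h_*^{\mathrm{grad}}$ is the map of Theorem~\ref{thm:local}(ii), and $h_*$ is the map~\eqref{eq:induced} for $X^\alpha$ and $X^\beta$.

We check that $\theta$ respects both kinds of bonding isomorphisms from Section~\ref{sec:intromcf}. A linear interpolation $(f_s,g_s)$ consists of Lyapunov functions and metrics. So $\lambda X-(1-\lambda)\nabla_{g_s}f_s$ is a square of isolated flows, and $\theta_1\Phi=\theta_0$. The shrinking isomorphism for $N'\subset N$ is the identity on the complex of a small Morse-Smale perturbation. It is therefore $\id_*^{\mathrm{grad}}$, and by~\eqref{eq:square} it corresponds to $\rho$. The maps $\theta$ thus combine to a canonical isomorphism
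\[
HI_*(S,\phi)\cong E_*(S,\phi).
\]

Now let $h$ be a flow map and $f$ a Lyapunov function on $N^\beta$. By Proposition~\ref{prop:flowmaps}, $h^{-1}(N^\beta)$ isolates $h^{-1}(S^\beta)$. The function $f\circ h$ is a Lyapunov function there, since $d(f\circ h)(X^\alpha)=df(X^\beta)\circ h$. By~\eqref{eq:square}, for all choices of $N^\beta$, $f$ and the metrics, $h_*^{\mathrm{grad}}$ corresponds to the one map $E_*(S^\alpha,\phi^\alpha)\to E_*(S^\beta,\phi^\beta)$ of Proposition~\ref{prop:flowmaps}. This proves (i) and (ii). Part (iii) follows from~\eqref{eq:induced} and Proposition~\ref{prop:homotopy}, with $\Phi=\tau$.
\end{proof}

\section{Duality}\label{sec:duality}

We use Alexander duality in the following form~\cite[Section VIII.7]{Dold}. Let $(K,L)$ be a compact pair in an oriented $m$-manifold $M$. Then cap product with the orientation class is an isomorphism
\[
\check H^{m-k}(K,L)\to H_k(M\setminus L,M\setminus K),
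\]
where $\check H^*(K,L)$ is the direct limit of the cohomology of the open pairs containing $(K,L)$.

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
The orientation of the compact set $S$ extends to an open neighborhood. Take $N$ inside this neighborhood, with a Lyapunov function $f$. Then $-f$ is a Lyapunov function for $\phi^{-1}$. Let $Y$ be a small Morse-Smale gradient perturbation of $-\nabla_gf$. Since $(B(Y),B_\partial(Y))=\bK(-Y)$, we have
\begin{align*}
HI_k(S,\phi)\cong H_k(\bU(Y))&\cong\check H^{m-k}(\bK(-Y))\\
&\cong H^{m-k}(\bU(-Y))\cong HI^{m-k}(S,\phi^{-1}).
\end{align*}
The first isomorphism is Proposition~\ref{prop:complex}, and the last comes from the same filtration in cohomology. The second is excision followed by Alexander duality. The third holds because carriers are cofinal among the open pairs containing $\bK(-Y)$, and their inclusions into $\bU(-Y)$ are cohomology isomorphisms by the universal coefficient theorem.
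\end{proof}

After shrinking $N$ by Lemma~\ref{lem:shrink}, the same argument gives $HM_k(f,g,N)\cong HM^{m-k}(-f,g,N)$ for every gradient system whose invariant set is oriented.

\appendix

\section{Transverse maps are dense}\label{sec:dense}

\begin{lemma}\label{lem:dense}
An isolated map between local Morse data can be made transverse by an arbitrarily small homotopy.
\end{lemma}

\begin{proof}
Embed $M^\beta$ in $\R^d$, and let $\pi$ be the projection of a tubular neighborhood. Let $\zeta$ be a compactly supported smooth function on $M^\alpha$ equal to $1$ on $N^\alpha$. For small $v\in\R^d$ put $h_v(p)=\pi(h(p)+\zeta(p)v)$. For $p\in N^\alpha$ this is a submersion in $v$. By parametric transversality~\cite[Chapter 3, Theorem 2.7]{Hirsch}, almost every small $v$ satisfies $h_v|_{W^u(x)}\pitchfork W^s(y)$ for each of the finitely many pairs $(x,y)$. The homotopy is $h_{\lambda v}$, $0\leq\lambda\leq1$.
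\end{proof}

\end{document}
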